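# Optimal Quantum Multiplication of Amplitude-Encoded Integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-bit integer can be stored in the amplitudes of $\log_2 n$ qubits. Ramezani et al. multiply two such integers, producing the state that holds the convolution of their digits, with $O(\sqrt n)$ calls to the encoding circuits and $O(\sqrt n\log^2 n)$ further gates. We show that the optimal number of calls is $\Theta(n^{1/4})$. Our algorithm prepares the same state exactly, with $O(n^{1/4})$ calls and $O(n^{1/4}\log n)$ further gates in expectation, on every input. The matching lower bound holds at every constant fidelity, even when one factor is known. We also show that the exponent does not grow with the number of factors: any fixed number of integers can be multiplied with $O(n^{1/4}\log^2 n)$ calls at constant error. These bounds concern the encoded product. Reading out its digits takes $\Omega(n)$ calls.

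## I. INTRODUCTION

The cost of multiplying two $n$-bit integers has fallen steadily since Karatsuba broke the quadratic bound [1]. Schönhage and Strassen treated multiplication as a convolution of digits and reached $O(n\log n\log\log n)$ [2]. Harvey and van der Hoeven later obtained $O(n\log n)$ [3]. A 2026 preprint goes below that bound [4], and Boolean circuits of size $O(n(\log n)^{1/2+\delta})$ have since been reported for every $\delta>0$ (see [5] and its references).

Most quantum multipliers store one digit per qubit. Recent constructions reduce their gate count, workspace or depth [6–8], but every circuit of this kind needs $\Omega(n)$ gates to touch its input.

Ramezani, Nikaeen, Farman, Ashrafi and Bahrampour [9] instead store the digits in amplitudes. They apply quantum Fourier transforms, form an element-wise product by postselection, and amplify the successful branch. This takes $O(\sqrt n)$ calls to the encoders.

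Other circuits for convolving amplitudes have the same worst case. The adder-based circuit of Yang et al. [10] has exactly the success probability of [9]. The element-wise product of Huang et al. [11] is faster only under regularity assumptions on an input. The circulant-matrix circuit of Zhou and Wang [12] has an input-dependent cost, which also reaches order $\sqrt n$. We know of no earlier worst-case bound below $\sqrt n$ for this task.

In this paper we determine the optimal exponent.

1. Two integers can be multiplied exactly with $O(n^{1/4})$ expected calls (Theorem 1). We run the circuit of [12] in a superposition of the two orders of the factors, and show that the two orders cannot both be bad.
2. A product of $k$ integers takes $\mathrm{poly}(k)\,n^{1/4}\log^2n$ calls at constant error (Theorem 2). Here the circuit of [12] needs $n^{1/2-1/(2k)}$ calls even in the best order. Our algorithm first learns an envelope of each Fourier spectrum by sampling, and then divides it out.
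3. Every algorithm needs $\Omega(n^{1/4})$ calls (Theorem 3). We show that multiplication by $2^b-1$ contains an index erasure problem [13, 14].

Section II fixes the cost model and analyzes the two earlier circuits. Section III presents the algorithms in Subsections A–D and the lower bounds in Subsections E–G. Section IV compares the resources and states the limits of the results.

## II. QUANTUM CIRCUITS FOR THE FOURIER AND CIRCULANT-MATRIX ALGORITHMS

### A. Encoding and Cost Model

Let $n$ be a power of two. We identify a nonzero integer $x=\sum_{i<n}x_i2^i$ with its vector of binary digits. Its *weight* is its number of ones. For a nonzero vector $v$, write
$$|\psi_v\rangle=\frac1{\|v\|}\sum_i v_i|i\rangle ,$$
where $\|\cdot\|$ is the Euclidean norm.

An *encoder* of $x$ is a unitary $U_x$ on $\log_2n$ qubits with $U_x|0\rangle=|\psi_x\rangle$. A *call* is one use of an encoder or its inverse, possibly controlled. An algorithm must work for every choice of encoders.

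The task of [9] is to prepare $|\psi_c\rangle$, where
$$c=x*y,\qquad c_s=\sum_{i+j=s}x_iy_j,\qquad \sum_sc_s2^s=xy .$$
All other registers may be discarded in any state. The fidelity of an output $\rho$ is $\langle\psi_c|\rho|\psi_c\rangle$. We write $a$ and $b$ for the weights of $x$ and $y$.

For $k$ factors, $c$ is the convolution of all $k$ digit vectors. We let $N$ be the least power of two with $N\ge kn$, so sums of digit positions never wrap around modulo $N$. For two factors, $N=2n$.

The *good component* of a state is the part in which designated flag qubits are zero. A circuit *block-encodes* a matrix $A$ if it acts as $A$ when its ancillas start in, and are projected onto, $|0\rangle$. A known diagonal matrix of norm at most one can be block-encoded without calls.

### B. Fourier Circuit

The circuit of [9] postselects on the element-wise product of the Fourier transforms of $|\psi_x\rangle$ and $|\psi_y\rangle$. By Parseval's identity, it succeeds with probability
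$$P_{\rm F}=\frac{\|c\|^2}{Nab}. \tag{1}$$
This equals $1/N$ whenever the $ab$ sums of positions of ones are distinct. Amplification then takes order $\sqrt n$ rounds.

### C. Circulant-Matrix Circuit

The circuit of [12] is a linear combination of shifts [15]. For binary digits it takes the following form. Prepare $|\psi_x\rangle$ in a register $\mathsf A$ and $|\psi_y\rangle$ in a register $\mathsf B$. Add $\mathsf A$ into $\mathsf B$ modulo $N$, and apply $U_x^\dagger$ to $\mathsf A$. Since $x_i^2=x_i$, the component with $\mathsf A$ equal to zero is
$$\sum_{i,j}\frac{x_i}{\sqrt a}\,\frac{x_iy_j}{\sqrt{ab}}\,|i+j\rangle=\frac1{a\sqrt b}\sum_sc_s|s\rangle . \tag{2}$$
For $x=2^n-1$ and $y=1$, the success probability is $1/n$.

With $k$ factors, one repeats the shift step $k-1$ times. Suppose $n=q^k$ and the $l$-th factor is $\sum_{j<q}2^{jq^{l-1}}$. Then $c$ consists of $n$ ones, and the success probability is $q^{-(k-1)}$ in every order. Amplification takes order $n^{1/2-1/(2k)}$ rounds.

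## III. QUANTUM MULTIPLICATION ALGORITHM BASED ON POSITIVITY OF THE DIGITS

We first collect two kinds of tools: norm inequalities for nonnegative convolutions, and amplification procedures. We then give the algorithms and prove that their exponent is optimal.

### A. Norms of Digit Convolutions

Let the factors $x^{(1)},\dots,x^{(k)}$ have weights $a_1,\dots,a_k$. Then $\mu_l=x^{(l)}/a_l$ is a probability distribution. For $J\subseteq[k]=\{1,\dots,k\}$, let $M_J$ be the squared norm of the convolution of the $\mu_l$ with $l\in J$. Set $M_\emptyset=1$ and $M=M_{[k]}$.

**Lemma 1.** *We have $M_J\ge1/N$. For $l\notin J$,*
$$M_J/a_l\le M_{J\cup\{l\}}\le M_J .$$
*In particular, $M_J\le1/a_l$ for every $l\in J$.*

*Proof.* A probability distribution on $N$ points has squared norm at least $1/N$, by Cauchy–Schwarz. Convolution with $\mu_l$ averages $a_l$ shifts of a nonnegative vector. The triangle inequality gives the upper bound. Expanding the squared norm and dropping the nonnegative cross terms gives the lower bound. The last claim follows from $M_{\{l\}}=1/a_l$. ∎

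### B. Amplitude and Matrix Amplification

**Lemma 2** (after [16, 17]). *Let the good component of $V|0\rangle$ be $z|g\rangle$, where $|g\rangle$ is a unit vector and $z>0$ is unknown.*

*(a) The state $|g\rangle$ can be prepared exactly with an expected $O(1/z)$ uses of $V$, $V^\dagger$ and the reflections about $|0\rangle$ and the good subspace.*

*(b) For every integer $\gamma\ge1$, there is a circuit with $O(\gamma)$ controlled uses of these operations whose good component has the form $|g\rangle\otimes|g'\rangle$ and norm at least $\frac13\min\{1,\gamma z\}$.*

*Proof.* Part (a) is Theorem 3 of [16], measuring only whether the state is good. Grover iterations stay in the plane spanned by the good and bad components, so success leaves exactly $|g\rangle$.

For (b), add a flag qubit in the state $|+\rangle$. The good amplitude becomes $\sin\alpha=z/\sqrt2$, with $\alpha\le\pi/4$. Apply $r$ Grover iterations, controlled on a uniform superposition of $0\le r<\gamma$. The good component has the stated form, and its squared norm is
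$$\frac1\gamma\sum_{r<\gamma}\sin^2((2r+1)\alpha)=\frac12-\frac{\sin4\gamma\alpha}{4\gamma\sin2\alpha}.$$
If $\gamma\sin2\alpha\ge1$, this is at least $1/4$. Otherwise every angle $(2r+1)\alpha$ is below $2\alpha/\sin2\alpha\le\pi/2$. The mean of $(2r+1)^2$ is at least $\gamma^2$, so the squared norm is at least $(4/\pi^2)\gamma^2\sin^2\alpha\ge\gamma^2z^2/9$. ∎

We also use uniform singular value amplification.

**Lemma 3** ([18], Theorem 30 of the arXiv version). *Let $\Gamma>1$ and $\delta,\eta\in(0,1/2)$. Suppose a circuit block-encodes $A$, with $\|A\|\le(1-\delta)/\Gamma$. Then $O((\Gamma/\delta)\log(\Gamma/\eta))$ uses of the circuit and its inverse suffice to block-encode a matrix within $\eta$ of $\Gamma A$ in operator norm.*

### C. Multiplication of Two Integers

By Eq. (2), it matters which factor supplies the shifts. A superposition of the two choices gives the benefit of the better one without knowing the weights.

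**Theorem 1.** *For all nonzero $n$-bit integers $x,y$, the state $|\psi_{x*y}\rangle$ can be prepared exactly with an expected $O(n^{1/4})$ calls and $O(n^{1/4}\log n)$ other gates, on $2\log_2n+O(1)$ qubits. If the weights are $a\le b$, the expected number of calls is $O(\min\{\sqrt a,\sqrt{n/b}\})$. The weights need not be known.*

*Proof.* Put a control qubit in $|+\rangle$. If it is $0$, run the circuit of Section II C. If it is $1$, run that circuit with $x$ and $y$ exchanged. By Eq. (2), the component with $\mathsf A$ equal to zero is
$$\frac1{\sqrt{2ab}}\left(\frac{|0\rangle}{\sqrt a}+\frac{|1\rangle}{\sqrt b}\right)\otimes\sum_sc_s|s\rangle .$$
The control is unentangled, so $\mathsf B$ holds exactly $|\psi_c\rangle$. The probability of this component is
$$P=\frac{\|c\|^2}{2ab}\left(\frac1a+\frac1b\right). \tag{3}$$
Lemma 1 gives $\|c\|^2=(ab)^2M\ge\max\{ab,(ab)^2/N\}$. Hence
$$P\ge\frac12\max\left\{\frac1a+\frac1b,\ \frac{a+b}N\right\}\ge\frac12\sqrt{\frac{(a+b)^2}{abN}}\ge\frac1{\sqrt N}. \tag{4}$$
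Lemma 2(a) needs $O(P^{-1/2})$ rounds in expectation, which gives both bounds on calls. The adder [19] and the reflections [20] take $O(\log n)$ gates and $O(1)$ ancillas per round. ∎

As an illustration, take the numbers $8616$ and $4532$ used in [9]. They have $a=5$, $b=6$, $\|c\|^2=66$ and $N=32$. Equation (1) gives $11/160\approx0.069$, while Eq. (3) gives $121/300\approx0.403$.

The $O(n^{1/4})$ bound extends to any base if encoders are also available for the entrywise square roots of the digit vectors. Use the square-root encoder in $\mathsf A$. The two orders then succeed with probabilities
$$\frac{\|c\|^2}{\|x\|_1^2\|y\|^2}\qquad\text{and}\qquad\frac{\|c\|^2}{\|y\|_1^2\|x\|^2}.$$
Their product is at least $1/N$, because $\|c\|^2\ge\|x\|^2\|y\|^2$ and $\|c\|^2\ge\|x\|_1^2\|y\|_1^2/N$.

### D. Multiplication of Many Integers

With three or more factors, choosing the order is not enough. In the Fourier basis, each shift step multiplies the state by a function that is small at most frequencies, and these losses compound.

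We avoid the losses by learning a classical upper envelope of each function. Dividing by the envelope makes the multiplier large, and the envelope itself is moved into the initial state. This follows the idea of quantum rejection sampling [21]. The amplification is done in stages, as in [22].

**Theorem 2.** *Let $k\ge2$ and $0<\varepsilon<1/2$. Given encoders and weights of $k$ nonzero $n$-bit integers, the state $|\psi_{x^{(1)}*\cdots*x^{(k)}}\rangle$ can be prepared within trace distance $\varepsilon$ using*
$$O\!\left(k^3N^{1/4}\log^2(N/\varepsilon)\right)$$
*calls in the worst case, where $N<2kn$.*

*Proof.* Let $\omega=e^{2\pi\mathrm i/N}$ and define
$$\phi_l(\xi)=\sum_j\mu_l(j)\,\omega^{j\xi},\qquad\xi\in\mathbb Z_N .$$
We identify a function $g$ on $\mathbb Z_N$ with the vector $N^{-1/2}\sum_\xi g(\xi)|\xi\rangle$, and write $\|g\|$ for the norm of that vector. The convolution theorem and Parseval's identity give
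$$\Big\|\prod_{l\in J}\phi_l\Big\|^2=M_J .$$
It suffices to prepare the state proportional to $\prod_{l=1}^k\phi_l$ and apply the inverse Fourier transform.

Two operations are cheap. The Fourier transform of $|\psi_{x^{(l)}}\rangle$ is $\sqrt{a_l}\,\phi_l$, so this vector costs one call. Multiplication by $\phi_l$ is block-encoded with two calls: encode $x^{(l)}$ in a work register, apply the phase $\omega^{j\xi}$, and undo the encoding.

Order the factors so that $a_1$ is the largest weight. There are two easy cases.

- If $a_1\le N^{1/4}$, measure $O(N^{1/4}\log(N/\varepsilon))$ copies of each encoded factor. With probability at least $1-\varepsilon$, this reveals every one of every factor. The output then needs no further calls.
- If $a_1\ge N^{1/2}$, multiply $\sqrt{a_1}\,\phi_1$ by $\phi_2,\dots,\phi_k$. The good amplitude is $\sqrt{a_1M}\ge N^{-1/4}$. Apply Lemma 2(b) with $\gamma=\lceil N^{1/4}\rceil$, and repeat $O(\log(1/\varepsilon))$ times.

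From now on, assume
$$N^{1/4}<a_1<N^{1/2},\qquad\text{and set}\quad\tau=N^{-1/8}/k. \tag{5}$$

*Step 1: learn the envelopes.* Measuring $|\psi_{x^{(l)}}\rangle$ gives a sample $j$ from $\mu_l$. For each $l\ge2$, take $O(\tau^{-2}\log(N/\varepsilon))$ samples, and let $\tilde\phi_l(\xi)$ be the sample mean of $\omega^{j\xi}$. By Hoeffding's inequality and a union bound, with probability at least $1-\varepsilon/3$ we have $|\tilde\phi_l(\xi)-\phi_l(\xi)|\le\tau/2$ for all $l\ge2$ and all $\xi$. We condition on this event.

The known functions $\sigma_l=\min\{1,|\tilde\phi_l|+\tau/2\}$ then satisfy
$$\max\{|\phi_l|,\tau/2\}\le\sigma_l\le\min\{1,|\phi_l|+\tau\}. \tag{6}$$
This step uses $O(k^3N^{1/4}\log(N/\varepsilon))$ calls. Define
$$\sigma=\prod_{l=2}^k\sigma_l,\qquad v=\phi_1\sigma .$$

*Step 2: bound the norm of $v$.* We claim that
$$\|v\|\le eN^{1/8}\sqrt M. \tag{7}$$
Expand the product of the bounds $\sigma_l\le|\phi_l|+\tau$. The triangle inequality gives
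$$\|v\|\le\sum_{I\subseteq\{2,\dots,k\}}\tau^{|I|}\sqrt{M_{[k]\setminus I}} .$$
We group the terms by $|I|$ and use Lemma 1 and Eq. (5).

- The empty set contributes $\sqrt M$.
- The singletons contribute at most $k\tau\sqrt{a_1M}\le N^{1/8}\sqrt M$.
- There are at most $k^j/j!$ sets of size $j\ge2$. Each has $M_{[k]\setminus I}\le1/a_1\le N^{-1/4}$, since $1\notin I$. Together they contribute at most $N^{-j/8}N^{-1/8}/j!\le N^{-3/8}/j!\le N^{1/8}\sqrt M/j!$.

Summing over $j$ proves Eq. (7).

*Step 3: prepare a multiple of $v$ with $O(1)$ calls.* Split the frequencies into the known set
$$R=\{\xi:\ \sigma_l(\xi)\ge(k+1)\tau\text{ for all }l\ge2\}$$
and its complement. The two parts use different initial states.

On $R$, Eq. (6) gives $|\phi_l|\ge k\tau$, and so $\sigma_l\le(1+1/k)|\phi_l|$. Therefore
$$\lambda_1:=\|1_R\sigma\|\le e\sqrt{M_{\{2,\dots,k\}}}\le e\sqrt{a_1M}\le eN^{1/4}\sqrt M .$$
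Prepare the known state $1_R\sigma/\lambda_1$ and multiply it by $\phi_1$. The good component is $1_Rv/\lambda_1$. If $R$ is empty, omit this part.

Outside $R$, we have $\sigma\le(k+1)\tau\le2N^{-1/8}$. Prepare $\sqrt{a_1}\,\phi_1$ and multiply it by the known function $1_{R^c}\,\sigma N^{1/8}/2$, which is at most one. The good component is $1_{R^c}v/\lambda_2$, where
$$\lambda_2=\frac{2N^{-1/8}}{\sqrt{a_1}}\le2N^{-1/4}\le2N^{1/4}\sqrt M .$$

Both $\lambda_1$ and $\lambda_2$ are known. Put $\lambda=\lambda_1+\lambda_2$. Select between the two circuits with a control qubit of amplitudes $\sqrt{\lambda_1/\lambda}$ and $\sqrt{\lambda_2/\lambda}$, then undo its preparation and treat it as a flag. The good component is $v/\lambda$, with
$$\lambda\le5N^{1/4}\sqrt M. \tag{8}$$

*Step 4: amplify and divide out the envelopes.* Apply Lemma 2(b) to Step 3, with $\gamma=\lceil N^{1/8}\rceil$. The good component is now proportional to $v$, up to an unentangled register, and has norm at least $\frac13\min\{1,\gamma\|v\|/\lambda\}$.

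For $l\ge2$, two calls block-encode multiplication by $\tau\phi_l/(2\sigma_l)$, because $\tau/(2\sigma_l)$ is known and at most one. By Eq. (6), this operator has norm at most $\tau/2$. Apply Lemma 3 with
$$\delta=\frac1{2k},\qquad\Gamma=\frac{2(1-\delta)}\tau,\qquad\eta=\frac{\varepsilon}{180kN^{1/8}} .$$
This block-encodes multiplication by $(1-\delta)\phi_l/\sigma_l$, within error $\eta$, using $O(k^2N^{1/8}\log(N/\varepsilon))$ calls. Apply these $k-1$ operators in turn, with fresh ancillas.

Without the errors $\eta$, the resulting good component $w$ is proportional to $\prod_{l=1}^k\phi_l$, up to the unentangled register. Since $(1-\delta)^{k-1}\ge1/2$, Eqs. (7) and (8) give
$$\|w\|\ge\frac16\min\left\{\frac{\sqrt M}{\|v\|},\ \frac{\gamma\sqrt M}\lambda\right\}\ge\frac{N^{-1/8}}{30}.$$
The actual good component $\tilde w$ satisfies $\|\tilde w-w\|\le k\eta$. Thus $\|\tilde w\|\ge N^{-1/8}/60$, and the normalized vectors differ by at most $2k\eta/\|w\|\le\varepsilon/3$. The circuit that produces $\tilde w$ uses $O(k^3N^{1/8}\log(N/\varepsilon))$ calls.

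*Step 5: amplify again.* Apply Lemma 2(b) to that circuit, with $\gamma=\lceil60N^{1/8}\rceil$, and measure whether the state is good. With probability at least $1/9$, we obtain exactly $\tilde w/\|\tilde w\|$. After $O(\log(1/\varepsilon))$ attempts, the failure probability is at most $\varepsilon/3$. The three errors sum to at most $\varepsilon$, and the total number of calls is as stated. ∎

### E. Erasing the Index of a Random Function

The lower bound rests on index erasure, the task of preparing a state proportional to $\sum_i|f(i)\rangle$ from queries to $f$. For injective functions on $p$ points, Ambainis et al. proved an $\Omega(\sqrt p)$ bound when the workspace must be restored [13]. Lindzey and Rosmanis removed that requirement for ranges of size at least $p^{3+\epsilon}$ [14].

Our reduction needs a range of size $O(p)$, so we prove the required estimate directly. The proof combines a hybrid argument [23] with the degree bound of the polynomial method [24].

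Let $f:\{0,\dots,p-1\}\to\mathbb Z_m$. A *query* is a unitary $O_f$ that preserves a fixed orthogonal decomposition $\mathcal H_*\oplus\bigoplus_i\mathcal H_i$. It is the identity on $\mathcal H_*$, and its action on $\mathcal H_i$ depends only on $f(i)$. Different queries may use different decompositions and actions. This covers inverse and controlled queries.

Defer all measurements, and write the final state of an algorithm as $\Psi_f=\sum_{u\in\mathbb Z_m}|u\rangle\otimes\Psi_f(u)$. Put
$$h_f(u)=|f^{-1}(u)|,\qquad G_f=\sum_uh_f(u)\Psi_f(u)=\sum_i\Psi_f(f(i)).$$

**Lemma 4.** *If $p\le m$, the function $f$ is uniformly random, and the algorithm makes $T$ queries, then*
$$\big(\mathbb E\|G_f\|^2\big)^{1/2}\le2T+\frac p{\sqrt m}+\sqrt{(T+1)\log_2(2p+1)} .$$

*Proof.* Let $f^{i\to u}$ be $f$ with its value at $i$ replaced by $u$. Let $E_i$ average a function of $f$ over the value $f(i)$. Put $g_i(f)=\Psi_f(f(i))$ and
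$$D_{f,u}=\sum_i\big(\Psi_{f^{i\to u}}-\Psi_f\big).$$
Since $E_ig_i(f)=m^{-1}\sum_u\Psi_{f^{i\to u}}(u)$, we have the identity
$$G_f=\frac1m\sum_u(\langle u|\otimes I)D_{f,u}+\frac pm\sum_u\Psi_f(u)+\sum_i(1-E_i)g_i(f). \tag{9}$$
We bound the root mean square of each term.

*First term.* Its root mean square is at most $(\mathbb E_{f,u}\|D_{f,u}\|^2)^{1/2}$, with $u$ uniform. Define $D_{f,u}$ in the same way at every intermediate time. It starts at zero, and unitaries independent of $f$ preserve its norm. A query replaces it by
$$O_fD_{f,u}+\sum_i(O_{f^{i\to u}}-O_f)\Psi_{f^{i\to u}},$$
where $\Psi$ here denotes the state just before the query.

The $i$-th summand lies in $\mathcal H_i$, so the summands are orthogonal. If $\Pi_i$ projects onto $\mathcal H_i$, their sum has squared norm at most $4\sum_i\|\Pi_i\Psi_{f^{i\to u}}\|^2$. Each $f^{i\to u}$ is a uniformly random function. The expectation is therefore at most $4\,\mathbb E\sum_i\|\Pi_i\Psi_f\|^2\le4$. Each query increases the root mean square by at most $2$, which gives $2T$.

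*Second term.* Since $\sum_u\|\Psi_f(u)\|^2=1$, Cauchy–Schwarz bounds its norm by $p/\sqrt m$.

*Third term.* By induction on the queries, $\Psi_f$ is a sum of functions that each depend on at most $T$ values of $f$. So $g_i$ is a sum of functions that each depend on at most $T+1$ values. Its Fourier coefficients $\hat g_i(\zeta)$, for $\zeta\in\mathbb Z_m^p$, vanish when $\zeta$ has more than $T+1$ nonzero entries.

The operator $1-E_i$ keeps exactly the coefficients with $\zeta_i\ne0$. Parseval's identity and Cauchy–Schwarz give
$$\mathbb E\Big\|\sum_i(1-E_i)g_i\Big\|^2=\sum_\zeta\Big\|\sum_{i:\,\zeta_i\ne0}\hat g_i(\zeta)\Big\|^2\le(T+1)\,\mathbb E\sum_i\|g_i\|^2 .$$
Moreover,
$$\sum_i\|g_i(f)\|^2=\sum_uh_f(u)\|\Psi_f(u)\|^2\le\max_uh_f(u).$$
For each $u$, we have $\mathbb E\,2^{h_f(u)}=(1+1/m)^p\le1+2p/m$. Since
$$2^{\max_uh_f(u)}\le1+\sum_u\big(2^{h_f(u)}-1\big),$$
Jensen's inequality gives $\mathbb E\max_uh_f(u)\le\log_2(2p+1)$. Adding the three bounds in Eq. (9) proves the lemma. ∎

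### F. Optimality of the Multiplication Algorithm

We now write a function $f$ into the digits of $x$. The low part of each digit position records an index, and the high part records the value of $f$ there. Multiplication by a long run of ones spreads the low part over an interval, and so erases the index.

**Theorem 3.** *Fix $F\in(0,1]$ and a power of two $K\ge24/F$. Let $a,b,n$ be powers of two with $Ka\le b\le n/(2K)$, and put*
$$p=\min\{a,\ n/(2Kb)\}.$$
*Suppose an algorithm makes at most $T$ calls and prepares $|\psi_{x*y}\rangle$ with fidelity at least $F$ for all $n$-bit factors of weights $a$ and $b$. Then*
$$T\ge\tfrac15\left(\sqrt{Fp}-\log_2(4p+2)\right).$$
*In particular, every constant fidelity requires $\Omega(n^{1/4})$ calls in the worst case. This holds even if $y$ is known and a call may instead look up a digit of $x$ in superposition.*

*Proof.* Set $m=n/(2b)$ and $t=a/p$, so that $p/m\le1/K$. For $f:\{0,\dots,p-1\}\to\mathbb Z_m$, let $x$ have its ones at the $a$ distinct positions
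$$2b\,f(\lfloor r/t\rfloor)+r,\qquad0\le r<a .$$
Let $y=2^b-1$. We write the position $2bu+r$, with $0\le r<2b$, as $|u,r\rangle$.

To encode $x$, apply Hadamard gates to the lowest $\log_2a$ qubits. Then map $|u,r\rangle$ to $|u+f(\lfloor r/t\rfloor)\bmod m,\ r\rangle$ when $r<a$, and do nothing otherwise. Every call to this encoder is one query to $f$. A digit lookup is also one query, because the digit at $|u,r\rangle$ is zero for $r\ge a$ and otherwise depends only on $f(\lfloor r/t\rfloor)$.

Since $a+b\le2b$, the convolution does not mix different values of $u$:
$$c_{2bu+s}=\#\{r<a:\ f(\lfloor r/t\rfloor)=u,\ 0\le s-r<b\}.$$
For $s$ in $S=\{a-1,\dots,b-1\}$, this equals $t\,h_f(u)$. It can be nonzero for only $2a-2$ other values of $s$, and there it is at most $t\,h_f(u)$. Hence
$$c=t\,h_f\otimes1_S+c',\qquad\frac{\|c'\|^2}{\|c\|^2}\le\frac{2a-2}{a+b-1}\le\frac2K ,$$
where the two parts have disjoint supports.

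Regard the qubits of the output that hold $u$ as the first register of Lemma 4, and everything else as workspace. We have $\|h_f\|^2\ge\sum_uh_f(u)=p$. The triangle inequality therefore gives, for every $f$,
$$\sqrt F\le\frac{\|G_f\|}{\|h_f\|}+\sqrt{\frac2K}\le\frac{\|G_f\|}{\sqrt p}+\sqrt{\frac2K}.$$
Average over $f$ and apply Lemma 4. Since $(1+\sqrt2)/\sqrt K\le\sqrt F/2$, we obtain
$$\tfrac12\sqrt{Fp}\le2T+\sqrt{(T+1)\log_2(2p+1)}\le\tfrac52T+\tfrac12\log_2(4p+2).$$
This is the stated inequality.

For the worst case, let $a$ be the largest power of two with $2K^2a^2\le n$, and let $b=Ka$. Then $p=a=\Theta(\sqrt n)$, so $T=\Omega(n^{1/4})$. ∎

An exact algorithm stopped at twice its expected number of calls has fidelity at least $1/2$. So Theorem 1 is optimal up to a constant factor. Its weight-dependent bound is also optimal throughout the range of Theorem 3.

Setting the remaining factors equal to $1$ extends the lower bound to $k$ factors. For fixed $k$ and $\varepsilon$, Theorem 2 is therefore optimal up to a factor $\log^2n$.

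### G. Reading Out the Product

A short state-preparation circuit does not give a short procedure for printing the product.

**Proposition 4.** *Any algorithm that outputs the digits of $xy$ with probability at least $2/3$ on all inputs makes at least $n/4$ calls.*

*Proof.* Let $y=1$. For $f:\{0,\dots,n/2-1\}\to\{0,1\}$, let $x$ have its ones at the positions $2i+f(i)$. An encoder consists of Hadamard gates and one standard query to $f$. The digits of $xy$ determine the parity of $f$, which requires $n/4$ queries [24]. ∎

## IV. DISCUSSION AND CONCLUSION

We have shown that multiplying two amplitude-encoded binary integers takes $\Theta(n^{1/4})$ encoder calls. The upper bound uses the fact that digits cannot cancel: a sparse factor is cheap to shift by, and two dense factors have a convolution of large norm. The lower bound shows that factors of weight about $\sqrt n$ defeat every method. Sampling the Fourier spectra preserves the same exponent for any fixed number of factors. Table I compares the worst-case resources.

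| Resource | Fourier circuit [9] | Circulant circuit [12] | This work | Lower bound |
|---|---|---|---|---|
| Success probability before amplification | $1/(2n)$ | $1/n$ | $\ge(2n)^{-1/2}$ | – |
| Calls, two factors | $O(\sqrt n)$ | $O(\sqrt n)$ | $O(n^{1/4})$ | $\Omega(n^{1/4})$ |
| Other gates, two factors | $O(\sqrt n\log^2n)$ | $O(\sqrt n\log^2n)$ | $O(n^{1/4}\log n)$ | – |
| Calls, fixed $k\ge3$ | – | $\Omega(n^{1/2-1/(2k)})$ | $O(n^{1/4}\log^2n)$ | $\Omega(n^{1/4})$ |

*TABLE I. Resources for preparing the convolution state at constant error. The circulant circuit uses a fixed order of the factors in the first three rows and the best order in the last.*

If an encoder costs $g$ gates, Theorem 1 gives expected time $O(n^{1/4}(g+\log n))$. Under the convention $g=O(\log n)$ of [9], the time falls from $O(\sqrt n\log^2n)$ to $O(n^{1/4}\log n)$.

That convention suits only specially structured inputs. There are $2^n-1$ distinct digit states, so most have no encoder of that size over a finite gate set. For this reason, and by Proposition 4, these results do not give sublinear-time multiplication of classical numbers. They do not improve the circuits of [3–8], which compute the digits themselves.

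Two questions remain open. Theorem 2 bounds calls only: its known states and diagonal operators may cost order $N$ gates each, and it would be useful to reach $n^{1/4}$ in gates as well. The optimal exponent for larger bases is also undetermined when no square-root encoder is supplied.
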